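\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\def\Ga{\Gamma}
\def\ga{\gamma}
\def\H{\mathcal H}
\newcommand{\bpr}{\noindent\textbf{Proof}: ~}
\newcommand{\epr}{~$\blacksquare$\medskip}

\title{Super-rigidity of irreducible affine isometric actions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Ga$ be a lattice in a product $G_1\times\dots\times G_n$ of compactly
generated locally compact groups, with dense projections. Assume that $\Ga$ is
co-compact, or that the factors are isotropic almost simple algebraic groups over
local fields. The super-rigidity theorem of Bekka, Pillon and Valette describes the
irreducible affine isometric actions of $\Ga$ whose linear part does not weakly
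contain the trivial representation: they are the direct sums of irreducible actions
of the $G_i$'s. We give a short proof, based on one orthogonal projection and on the
commutation of two averaging operators. It uses neither Shalom's cohomological
super-rigidity, nor the affine Schur lemma, nor Neretin's restriction theorem. As
originally stated, the theorem fails for certain co-compact lattices. We determine
these lattices exactly and prove the theorem for all the others, which include all
lattices in the algebraic case. A version with a sum in place of a direct sum is
proved for every $\Ga$.
\end{abstract}

\section{Introduction}

Since the work of Shalom \cite{Sha}, it has been understood that isometric actions
on Hilbert spaces of a lattice in a product of groups tend to come from the factors.
Bekka, Pillon and Valette \cite{BPV} expressed this in terms of the following notion,
due to Neretin \cite{Ner}.

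\begin{Def}\rm
An affine isometric action on a Hilbert space $\H$ is {\it irreducible} if $\H$ is
its only non-empty closed invariant affine subspace.
\end{Def}

Let $\Ga\subset G=G_1\times\dots\times G_n$ be as in the abstract. Let $\alpha$ be an
affine isometric action of $\Ga$ whose linear part does not weakly contain the
trivial representation. The super-rigidity theorem of \cite{BPV} (Theorem~6.4 in the
arXiv version of November 2014, whose numbering we follow) asserts that $\alpha$ is
irreducible if and only if it is equivalent to
$(\alpha_1\oplus\dots\oplus\alpha_n)|_\Ga$, where each $\alpha_i$ is an irreducible
action of $G$ factoring through $G_i$. An example of Monod
(\cite{Mon}, see also \cite[\S2.4]{GKM}) shows that this needs a correction.

\begin{Ex}\label{monod}\rm
Let $G_1=G_2=\mathbf Z\rtimes\{\pm1\}$, and let $\Ga=\mathbf Z^2\rtimes\{\pm1\}$ be
the subgroup of index $2$ in $G_1\times G_2$ on which the two signs agree. It is a
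co-compact lattice and maps onto both factors. Let it act on $\mathbf C$ by
$$\alpha((m,m'),\varepsilon)z=\varepsilon z+m+m'.$$
This action is irreducible, and its linear part is a non-trivial character. The
elements $(1,0)$ and $(0,1)$ of $\mathbf Z^2$ act by the same non-zero translation,
whereas the sign change of $G_1$ inverts the first and commutes with the second. So
$\alpha$ does not extend to $G_1\times G_2$ at all.
\end{Ex}

The sign character in this example is finite-dimensional, extends to both factors,
and has non-zero $1$-cohomology for both. We call such a representation
{\it exceptional} (Definition~\ref{exc}), and show that there is no other obstruction.
\begin{itemize}
\item The equivalence asserted in \cite{BPV} holds whenever the linear part of
$\alpha$ contains no exceptional representation. The ``if'' half, and a form of the
``only if'' half in which the sum need not be direct, always hold
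(Theorem~\ref{main}).
\item In the algebraic case there is no exceptional representation. If $\Ga$ does
have one, the asserted equivalence is false for $\Ga$ (Proposition~\ref{sharp}).
\end{itemize}
So we prove the original statement for exactly those lattices for which it is true.
The two columns below show what is used in \cite{BPV} (left) and what replaces it
here (right).

\begin{enumerate}
\item Splitting an action of $\Ga$

\begin{tabular}{c|c}
\begin{minipage}{60mm}
Shalom's super-rigidity theorem, which rests on an induction isomorphism and a
product formula for reduced cohomology.
\end{minipage}&
\begin{minipage}{60mm}
An equivariant map $G\to\H$ of least energy is a sum of functions of one variable
(Proposition~\ref{split}).
\end{minipage}
\end{tabular}

\item Irreducibility of the restricted direct sum

\begin{tabular}{c|c}
\begin{minipage}{60mm}
The affine Schur lemma, a criterion for direct sums, and Neretin's theorem, with an
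integrability condition on $G/\Ga$.
\end{minipage}&
\begin{minipage}{60mm}
There is a smallest invariant subspace (Lemma~\ref{smallest}), and two sets of
measure $>1/2$ meet (Lemma~\ref{indep}).
\end{minipage}
\end{tabular}
\end{enumerate}

In the co-compact case only textbook facts are used. In the algebraic case we also
quote two results which involve no representation: the square-integrability of $\Ga$,
on which Shalom's theorem also relies, and a theorem of Borel and Tits. They are
stated in Subsections~\ref{not} and~\ref{SS:exc}.

Several of the ideas are borrowed. The statement of Proposition~\ref{split} is
Shalom's \cite[Corollary~4.2]{Sha}. The version with a sum of actions appears in
\cite[Theorem~D]{BFGM}, where it is remarked that the sum is direct away from a
component on which the linear part ranges in a compact group. Equivariant maps of
least energy were used for super-rigidity by Gelander, Karlsson and Margulis
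\cite{GKM}, whose method is the closest to ours. Harmonic cocycles go back to
Guichardet \cite{Gui} (see \cite{EO}). Creutz \cite[\S5]{Cre} used them to reprove
Shalom's product formula, and the second step in the proof of
Proposition~\ref{split} is an argument of that kind. Lemma~\ref{smallest} is a variant
of Bekka's minimality theorem \cite[Theorem~1]{Bek}, and Lemma~\ref{extend} is
standard (see \cite[\S2.2]{Cor}).

Section~2 contains three elementary lemmas. Cocycles are split in Section~3, and the
theorem is deduced in Section~4. In Section~5, which is not needed for the proof, we
compare our argument with earlier ones and observe that, for co-compact lattices,
Banach's fixed point theorem can replace the energy.

\section{Invariant subspaces and continuous points}

\subsection{Notations}\label{not}

Throughout, $G=G_1\times\dots\times G_n$ ($n\geq2$) is a product of compactly
generated locally compact groups, and $\Ga$ is a lattice in $G$ projecting densely to
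each $G_i$. We assume one of the following:
\begin{enumerate}
\item[(C)] $\Ga$ is co-compact;
\item[(A)] each $G_i$ is the group of $K_i$-points of an almost $K_i$-simple,
$K_i$-isotropic linear algebraic group over a local field $K_i$.
\end{enumerate}
We view $G_i$ and $G_i'=\prod_{j\neq i}G_j$ as subgroups of $G$, and write $x_i$ for
the $i$-th coordinate of $x\in G$. The groups $G$ and $G_i$ are unimodular, and $dx$
denotes the invariant probability measure on $\Ga\backslash G$.

Choose a Borel set $\Omega$ with $G=\bigsqcup_{\ga\in\Ga}\ga\Omega$, and define
$\chi:G\to\Ga$ by $x\in\chi(x)\Omega$. In case (C) we take $\Omega$ relatively
compact, so that $\chi$ takes finitely many values on each compact set. For a
non-uniform lattice in case (A), we use the square-integrability established in
\cite[\S2]{Sha} from \cite[Proposition~VIII.1.2]{Mar} and \cite{LMR} (see also
\cite[\S6]{Cor}): {\it $\Ga$ is finitely generated and, for a suitable $\Omega$ and a
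word length $|\cdot|$ on $\Ga$,}
\begin{equation}\label{SI}
\int_\Omega|\chi(xh)|^2\,dx<\infty\qquad\text{for all}\quad h\in G.
\end{equation}

Hilbert spaces may be real or complex, and may be zero. Actions are continuous, and
affine subspaces are non-empty. For a unitary representation $\pi$ and a $1$-cocycle
$b$, we set $\alpha_{\pi,b}(\ga)v=\pi(\ga)v+b(\ga)$. This action has a fixed point if
and only if $b$ is bounded \cite[Proposition~2.2.9]{BHV}. Two actions are
{\it equivalent}, written $\simeq$, if an invertible continuous affine map intertwines
them.

We say that a representation $\pi$ of $\Ga$ on $\H$ {\it has a gap} if it does not
weakly contain the trivial representation. This means that, for some finite set
$S\subset\Ga$ containing $e$ and some $\kappa>0$,
\begin{equation}\label{gap}
\sum_{s\in S}\|\pi(s)v-v\|^2\geq\kappa\|v\|^2\qquad\text{for all}\quad v\in\H.
\end{equation}
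Irreducibility of an action, and the gap of its linear part, are both preserved by
equivalence.

\subsection{The smallest invariant subspace}

\begin{Lem}\label{smallest}
If $\pi$ has a gap, then $\alpha=\alpha_{\pi,b}$ has a smallest closed invariant affine
subspace. The action on this subspace is irreducible.
\end{Lem}

\bpr By (\ref{gap}), the linear map $v\mapsto(\pi(s)v-v)_{s\in S}$ is injective with
closed range. So $q(v)=\sum_{s\in S}\|\alpha(s)v-v\|^2$ attains its minimum at a unique
point $v_0$. The nearest point projection onto a closed invariant affine subspace is
$1$-Lipschitz and commutes with $\alpha$. It does not increase $q$, and hence fixes
$v_0$. The intersection of all these subspaces is therefore non-empty. \epr

\subsection{Continuous points}

A point $v$ is {\it $G_i$-continuous} for an affine isometric action $\alpha$ of $\Ga$
if $\alpha(\ga)v\to v$ as $\ga_i\to e$. A cocycle $b$ is {\it $G_i$-continuous} if
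$b(\ga)\to0$ as $\ga_i\to e$.

\begin{Lem}\label{extend}
If there are $G_i$-continuous points, they form a closed invariant affine subspace, on
which the action extends to an action of $G$ factoring through $G_i$. Every closed
$\Ga$-invariant subset of this subspace is $G$-invariant.
\end{Lem}

\bpr The set is closed and affine because the $\alpha(\ga)$'s are affine isometries.
It is invariant because conjugation in $G_i$ is continuous. For $v$ in this set, the
identity $\|\alpha(\ga)v-\alpha(\delta)v\|=\|\alpha(\delta^{-1}\ga)v-v\|$ shows that
$\alpha(\ga)v$ has a limit as $\ga_i$ tends to any given $g\in G_i$. These limits
define the required action, and the last assertion follows. \epr

\begin{Lem}\label{indep}
For $i=1,\dots,n$, let $b_i\in Z^1(\Ga,\pi)$ be $G_i$-continuous. If
$b=b_1+\dots+b_n$ is bounded, then every $b_i$ is bounded.
\end{Lem}

\bpr By the same identity, $\ell_i(\ga_i)=\|b_i(\ga)\|$ extends to a continuous
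function on $G_i$, which is symmetric and subadditive. Choose a compact set
$K\subset G$ whose image in $\Ga\backslash G$ has measure $>1/2$, and let $C$ bound
$\ell_j(k_j)$ for all $j$ and all $k\in K$. For $h\in G_i$, the images of $K$ and $Kh$
meet, so there are $k,k'\in K$ with $\ga=khk'^{-1}\in\Ga$. Then
$\ell_j(\ga_j)\leq2C$ for $j\neq i$, and
$$\ell_i(h)\leq\|b_i(\ga)\|+2C\leq\|b(\ga)\|+2nC.$$
The right hand side is bounded independently of $h$. \epr

\section{Splitting of cocycles}

\begin{Prop}\label{split}
Assume that $\pi$ has a gap. Every $b\in Z^1(\Ga,\pi)$ is a sum $b_1+\dots+b_n$ of
cocycles such that $\alpha_{\pi,b_i}$ has a $G_i$-continuous point.
\end{Prop}

\bpr Set $\alpha=\alpha_{\pi,b}$. We consider strongly measurable maps $f:G\to\H$,
modulo null sets, and write $(hf)(x)=f(xh)$. Call $f$ {\it equivariant} if
$f(\ga x)=\alpha(\ga)f(x)$ for all $\ga\in\Ga$. The difference $\eta$ of two such maps
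satisfies $\eta(\ga x)=\pi(\ga)\eta(x)$. Let $V$ be the Hilbert space of maps $\eta$
with this property for which
$$\|\eta\|_2^2=\int_{\Ga\backslash G}\|\eta(x)\|^2\,dx<\infty.$$
Right translation is a continuous unitary representation $\rho$ of $G$ on $V$. It has
no non-zero fixed vector, since such a vector would be a constant map with a
$\pi(\Ga)$-fixed value.

\medskip\noindent
{\bf First step: a map of least energy.} The map $f_0=b\circ\chi$ is equivariant, and
$$N(h):=\|hf_0-f_0\|_2=\Big(\int_\Omega\|b(\chi(xh))\|^2\,dx\Big)^{1/2}$$
is finite for all $h\in G$. This is clear in case (C). Otherwise it follows from
(\ref{SI}), since $\|b(\ga)\|$ is at most a constant times $|\ga|$. The function $N$ is
symmetric and subadditive. Choose on each $G_i$ a symmetric probability measure
$\mu_i$, equivalent to Haar measure, with $\int N^2d\mu_i<\infty$ (divide a positive,
symmetric, integrable density by $1+N^2$ and normalize). Put
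$\mu=\mu_1\otimes\dots\otimes\mu_n$. For an equivariant map $f$, define
$$Df(x,h)=f(xh)-f(x),\qquad E(f)=\int_G\int_\Omega\|Df(x,h)\|^2\,dx\,d\mu(h).$$
By subadditivity, $E(f_0)=\int N^2d\mu<\infty$.

The maps $Df$ with $E(f)<\infty$ form an affine subspace of
$L^2(\Omega\times G,dx\otimes\mu;\H)$. We claim that it is closed. If $Df_k$ converges,
we may assume that it converges almost everywhere. By equivariance,
$f_k(y)-f_k(x)$ then converges for almost all $(x,y)\in G\times G$. Subtracting two
such expressions with the same $y$, we see that
$$f_k(sx)-f_k(x)=(\pi(s)-1)f_k(x)+b(s)$$
converges for all $s\in S$ and almost all $x$. By (\ref{gap}), $f_k(x)$ is a Cauchy
sequence. Its limit $f$ is equivariant and $Df=\lim Df_k$, which proves the claim.

A closed affine subspace has an element of least norm, so some equivariant map $f$
minimizes $E$. Put $c(h)=hf-f$. The set of $h$ with $c(h)\in V$ is a subgroup of full
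measure, hence is all of $G$. Thus $c$ is a $1$-cocycle for $\rho$, and
$c\in L^2(G,\mu;V)$. Comparing $E(f)$ with $E(f+\eta)$ for $\eta\in V$, and using
$\rho(h^{-1})c(h)=-c(h^{-1})$ and the symmetry of $\mu$, we get
$$0=\int_G\langle c(h)\,|\,\rho(h)\eta-\eta\rangle\,d\mu(h)
=-2\Big\langle\int_Gc\,d\mu\,\Big|\,\eta\Big\rangle.$$
Hence $\int_Gc\,d\mu=0$.

\medskip\noindent
{\bf Second step: $c(G_i)$ is fixed by $G_i'$.} For $g\in G_i$ and $h\in G_i'$ we have
\begin{equation}\label{comm}
c(g)+\rho(g)c(h)=c(gh)=c(h)+\rho(h)c(g).
\end{equation}
By (\ref{comm}) and Fubini's theorem, $c$ is integrable for $\mu_i$ and for
$\mu_i'=\bigotimes_{j\neq i}\mu_j$. Let $a,a'$ be its integrals for these two measures,
and let $P,P'$ be the corresponding averages of $\rho$. Integrating (\ref{comm}) in
both variables gives
$$a+Pa'=0=a'+P'a,\qquad\text{so that}\qquad a'=P'Pa'.$$
By strict convexity, a vector fixed by an average of unitary operators is fixed by
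almost all of them. As $P'P=\int\rho\,d\mu$, the vector $a'$ is fixed by $G$, so
$a'=0$. Integrating (\ref{comm}) in $h$ alone now gives $c(g)=P'c(g)$. Hence $c(g)$ is
fixed by $G_i'$.

\medskip\noindent
{\bf Third step: separation of variables.} By the second step and the cocycle relation,
$c(h)=\sum_ic(h_i)$ for all $h\in G$. That is,
$$f(xh)=f(x)+\sum_i\big(f(xh_i)-f(x)\big)\qquad\text{for almost all}\quad(x,h).$$
Fixing a generic $x$, we obtain measurable maps $f_i:G_i\to\H$ with
$f(y)=\sum_if_i(y_i)$ almost everywhere. The equivariance of $f$ reads
$$\sum_i\big(f_i(\ga_iy_i)-\pi(\ga)f_i(y_i)\big)=b(\ga).$$
The terms depend on different variables, so the $i$-th one is almost everywhere equal
to a constant $b_i(\ga)$. Thus $b=\sum_ib_i$ and
\begin{equation}\label{fi}
f_i(\ga_iy)=\pi(\ga)f_i(y)+b_i(\ga)\qquad\text{for almost all}\quad y\in G_i.
\end{equation}
Applying (\ref{fi}) twice shows that $b_i$ is a cocycle.

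Finally, let $v$ be an essential value of $f_i$, and let $\varepsilon>0$. The set
$B=\{y:\|f_i(y)-v\|<\varepsilon\}$ has positive measure, hence so does $B\cap g^{-1}B$
for all $g$ near $e$. If $\ga_i$ is such an element, (\ref{fi}) holds at some
$y\in B\cap\ga_i^{-1}B$, and gives $\|\alpha_{\pi,b_i}(\ga)v-v\|<2\varepsilon$. So $v$
is $G_i$-continuous for $\alpha_{\pi,b_i}$. \epr

\section{Super-rigidity}

\subsection{The theorem}

\begin{Def}\label{exc}\rm
A non-trivial, finite-dimensional, irreducible unitary representation $\tau$ of $\Ga$
is {\it exceptional} if, for at least two indices $k$, it has the form
$\tau(\ga)=\tau_k(\ga_k)$, where $\tau_k$ is a unitary representation of $G_k$ with
$H^1(G_k,\tau_k)\neq0$.
\end{Def}

\begin{Thm}\label{main}
Let $G$ and $\Ga$ be as in Subsection~\ref{not}. Let $\alpha$ be an affine isometric
action of $\Ga$ on $\H$, whose linear part $\pi$ does not weakly contain the trivial
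representation. Consider the following properties:
\begin{enumerate}
\item[i)] $\alpha$ is irreducible.
\item[ii)] $\alpha\simeq(\bigoplus_{i=1}^n\alpha_i)|_\Ga$, where each $\alpha_i$ is an
irreducible affine isometric action of $G$ factoring through $G_i$.
\item[iii)] There is a continuous affine map with dense image from
$(\bigoplus_{i=1}^n\alpha_i)|_\Ga$ to $\alpha$, intertwining the two actions, where
each $\alpha_i$ is an irreducible affine isometric action of $G$ factoring through
$G_i$.
\end{enumerate}
Then $(ii)\Rightarrow(i)\Rightarrow(iii)$. If $\pi$ contains no exceptional
representation, then $(i)$ and $(ii)$ are equivalent, and the equivalence in $(ii)$ can
be chosen isometric.
\end{Thm}

Exceptional representations enter only through the next lemma.

\begin{Lem}\label{overlap}
Let $i\neq j$. For $k=i,j$, let $\alpha_k$ be an irreducible affine isometric action of
$G_k$, whose linear part $(\sigma_k,\H_k)$ has no non-zero fixed vector. If a non-zero
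bounded operator $T:\H_i\to\H_j$ intertwines the resulting representations of $\Ga$,
then these contain an exceptional representation.
\end{Lem}

\bpr By density, closed $\Ga$-invariant subspaces of $\H_k$ are $G_k$-invariant. Choose
$w$ with $Tw\neq0$, and set $\xi(x)=\sigma_j(x_j)^{-1}T\sigma_i(x_i)w$. This is a
non-zero bounded continuous map from $\Ga\backslash G$ to $\overline{T\H_i}$, and
$\xi(xh)=\sigma_j(h)^{-1}\xi(x)$ for $h\in G_j$. Therefore
$$R=\int_{\Ga\backslash G}\langle\,\cdot\,|\,\xi(x)\rangle\,\xi(x)\,dx$$
is a non-zero positive trace class operator commuting with $\sigma_j$. An eigenspace
for a positive eigenvalue contains a finite-dimensional irreducible subrepresentation
$\tau$ of $\Ga$. It lies in $\overline{T\H_i}=(\ker T^*)^\perp$, so $T^*$ embeds it in
$\H_i$. Thus, for $k=i,j$, the representation $\tau$ comes from a subrepresentation
$\tau_k$ of $\sigma_k$, and it is non-trivial. If $H^1(G_k,\tau_k)$ were zero, the
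projection of $\alpha_k$ to the space of $\tau_k$ would fix a point. The preimage of
this point would be a proper closed invariant affine subspace, contradicting
irreducibility. \epr

\noindent\textbf{Proof of Theorem~\ref{main}}: ~
$(i)\Rightarrow(iii)$ Write $\alpha=\alpha_{\pi,b}$ and $b=\sum_ib_i$ as in
Proposition~\ref{split}. Let $M_i$ be the smallest closed invariant affine subspace of
$\alpha_{\pi,b_i}$ (Lemma~\ref{smallest}). By Lemma~\ref{extend}, it consists of
$G_i$-continuous points, and the action on $M_i$ extends to an action $\alpha_i$ of $G$
factoring through $G_i$. This action is irreducible, since its restriction to $\Ga$ is.
The map
$$\Sigma:M_1\times\dots\times M_n\to\H,\qquad(v_1,\dots,v_n)\mapsto v_1+\dots+v_n$$
intertwines $(\bigoplus_i\alpha_i)|_\Ga$ and $\alpha$. Its image is dense because
$\alpha$ is irreducible.

\medskip
$(i)\Rightarrow(ii)$, when $\pi$ contains no exceptional representation. The linear
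subspaces $\H_i=M_i-M_i$ are $\pi(\Ga)$-invariant, so the orthogonal projection from
$\H_i$ to $\H_j$ commutes with $\Ga$. By Lemma~\ref{overlap}, it is zero for $i\neq j$.
So $\Sigma$ is an isometry. Having dense image, it is onto.

\medskip
$(ii)\Rightarrow(i)$ We may assume that $\H=\bigoplus_i\H_i$ and
$\alpha=(\bigoplus_i\alpha_i)|_\Ga$. Let $A$ be a closed invariant affine subspace, and
move the origin into $A$. The cocycle of $\alpha$ then takes its values in $A$. It is
the sum of the cocycles $b_i:\Ga\to\H_i$ of the $\alpha_i$'s, and $b_i$ is
$G_i$-continuous.

The orthogonal projection $Q$ onto $A^\perp$ commutes with $\pi$, and $\sum_iQb_i=0$.
By Lemma~\ref{indep}, each $Qb_i$ is bounded. So the action on $A^\perp$ with cocycle
$Qb_i$ fixes a point $w_i$, which means that $w_i+A$ is invariant under
$\alpha_{\pi,b_i}$. On the other hand, $\H_i$ is invariant under $\alpha_{\pi,b_i}$,
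and the action on it is irreducible, by density of $\Ga$ in $G_i$. So $\H_i$ is the
smallest subspace given by Lemma~\ref{smallest}, and $\H_i\subset w_i+A$. Hence
$\H_i\subset A$ for every $i$, and $A=\H$. \epr

\subsection{Exceptional representations}\label{SS:exc}

In case (A), let $G_i^+$ be the subgroup generated by the $K_i$-points of the unipotent
radicals of the parabolic $K_i$-subgroups. By a theorem of Borel and Tits, {\it $G_i^+$
is closed and co-compact in $G_i$} (see \cite[Theorem~I.2.3.1]{Mar}). Recall also that
each of these generators $u$ satisfies $a^mua^{-m}\to e$ as $m\to+\infty$, for a
suitable element $a$ of a split torus.

\begin{Prop}\label{sharp}
\begin{enumerate}
\item[1)] In case (A), $\Ga$ has no exceptional representation.
\item[2)] Every exceptional representation has a gap, and is the linear part of an
action satisfying $(i)$ but not $(ii)$.
\end{enumerate}
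Consequently, $(i)$ and $(ii)$ are equivalent for all $\alpha$ as in Theorem~\ref{main}
if and only if $\Ga$ has no exceptional representation.
\end{Prop}

\bpr 1) Let $\sigma$ be a finite-dimensional unitary representation of $G_i$, let
$\beta\in Z^1(G_i,\sigma)$, and let $u,a$ be as above. Since
$\|\sigma(u)-1\|=\|\sigma(a^mua^{-m})-1\|\to0$, we have $\sigma(u)=1$. It follows that
$\beta(a^mua^{-m})=\sigma(a^m)\beta(u)$, so $\beta(u)=0$. Thus $\beta$ vanishes on the
co-compact subgroup $G_i^+$, and is bounded. Hence $H^1(G_i,\sigma)=0$.

2) Let $\tau$ be exceptional for the indices $i\neq j$. It has a gap, being
finite-dimensional without non-zero fixed vector. Restrict to $\Ga$ unbounded cocycles
of $G_i$ and $G_j$ for $\tau_i$ and $\tau_j$. By density, the restrictions $b_i,b_j$ are
unbounded, and by Lemma~\ref{indep} so is $b=b_i+b_j$. As $\tau$ is irreducible and
$\alpha_{\tau,b}$ has no fixed point, $\alpha_{\tau,b}$ is irreducible. If $(ii)$ held,
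only one summand $\alpha_k$ would be non-zero, so $b$ would be $G_k$-continuous. One of
$i,j$ differs from $k$, say $i$. Lemma~\ref{indep}, applied to $b_i+b_j-b=0$ with the
terms grouped by index, would then show that $b_i$ is bounded, a contradiction. \epr

\section{Comparison with other proofs}

The proofs in \cite{Sha}, \cite{Mon} and \cite{BFGM} induce the action to $G$ and apply a
general splitting theorem for products. They must also control what induction does to
reduced cohomology, to evanescence, or to almost invariant vectors. For non-uniform
lattices, \cite{Mon} and \cite{GKM} require weak co-compactness, that is, a spectral gap
in $L^2(\Ga\backslash G)$, in addition to (\ref{SI}). In Section~3 the gap of $\pi$ is
used pointwise, in the proof that the set of differences $Df$ is closed, and no gap is
needed for $\rho$. Because the energy is defined by a product measure, the splitting
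reduces to integrating (\ref{comm}).

For co-compact lattices one can dispense with $V$ and with the energy. The following
proposition replaces the first two steps in the proof of Proposition~\ref{split}. Its
proof adapts Doeblin's contraction argument for Markov chains.

\begin{Prop}
Assume (C), and let $\alpha$ be an action whose linear part $\pi$ has a gap. There is a
continuous equivariant map $f:G\to\H$ such that $gf-f$ is right $G_i'$-invariant, for
every $i$ and every $g\in G_i$.
\end{Prop}

\bpr Put $\theta=|S|-\|\sum_{s\in S}\pi(s)\|$. Since $e\in S$, it follows from
(\ref{gap}) that $\theta>0$. Let $K$ be a compact neighbourhood of $e$ with $G=\Ga K$,
and let $|K|$ be its Haar measure. Choose probability densities $m_i\in C_c(G_i)$, with
symmetric supports generating $G_i$, such that $m=m_1\otimes\dots\otimes m_n$ is
positive on $K^{-1}SK$. For some $\delta>0$,
$$m(x^{-1}y)\geq\delta\sum_{s\in S}1_{sK}(y)\qquad\text{for all}\quad x\in K,\ y\in G.$$
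Let $P_if(x)=\int_{G_i}f(xh)m_i(h)\,dh$ and $P=P_1\cdots P_n$. These commuting operators
preserve the space of continuous equivariant maps. This space contains $P(b\circ\chi)$,
where $b$ is the cocycle of $\alpha$, and it is complete for the uniform distance. If
$\eta$ is the difference of two of its elements and $x\in K$, then
$$P\eta(x)=\delta\sum_{s\in S}\pi(s)\int_K\eta(y)\,dy
+\int_G\eta(y)\Big(m(x^{-1}y)-\delta\sum_{s\in S}1_{sK}(y)\Big)dy.$$
Hence $\|P\eta\|_\infty\leq(1-\delta\theta|K|)\|\eta\|_\infty$. So $P$ has a unique fixed
point $f$, and uniqueness gives $P_jf=f$ for all $j$.

For $g\in G_i$, the map $\eta=gf-f$ is then fixed by every $P_j$ with $j\neq i$. Let $x$
be a point where $\|\eta(x)\|$ is maximal. By strict convexity, $\eta(xh)=\eta(x)$ for
$h$ in the support of such an $m_j$, and by iteration for all $h\in G_i'$. So $\eta$ is
right $G_i'$-invariant on the dense set $\Ga xG_i'$, and hence everywhere. \epr

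\end{document}
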